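\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\ZN}{\widehat{\mathbb{Z}}_N}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ker}{\operatorname{Ker}}
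\newcommand{\Aut}{\operatorname{Aut}}

\title{Subshifts, $\lambda$-graph bisystems and\\ complete $C^*$-algebraic invariants of conjugacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We attach to every two-sided subshift an explicit $\lambda$-graph bisystem whose $C^*$-algebra is a complete invariant of topological conjugacy. No diagonal subalgebra or gauge action is used: two subshifts are conjugate if and only if their algebras are isomorphic, if and only if they are Morita equivalent. This is deduced from a theorem on arbitrary homeomorphisms of totally disconnected compact metrizable spaces. The Toeplitz--Pimsner algebra of such a homeomorphism twisted by the trivial bundle of rank $N\ge 2$ determines the homeomorphism up to conjugacy, and so does its Murray--von Neumann semigroup. The proof reads itineraries from an $N$-adic rank of infinite projections. For coded shifts, among them all irreducible sofic shifts, and for $N$ an odd prime, the Cuntz--Pimsner quotient is already a complete invariant. We also show that, contrary to a statement in the literature, the K-groups of the algebra of the canonical $\lambda$-graph bisystem are not conjugacy invariants.
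\end{abstract}

\noindent Contents:

\smallskip
\begin{tabular}{rl}
1 & Introduction\\
2 & Subshifts, $\lambda$-graph bisystems and Toeplitz algebras\\
3 & Ranks of projections\\
4 & Topological conjugacy and Toeplitz algebras\\
5 & A complete $\lambda$-graph bisystem for a subshift\\
6 & K-groups for $\OO_N(X,\varphi)$\\
7 & Coded shifts\\
8 & Canonical $\lambda$-graph bisystems
\end{tabular}

\section{Introduction}

Cuntz and Krieger \cite{CK} constructed their algebras $\OO_A$ from topological Markov shifts, and it has been a basic problem ever since to decide how much of a symbolic dynamical system can be read from a $C^*$-algebra. The usual algebras retain little by themselves. The Morita equivalence class of a simple algebra $\OO_A$ is determined by one finitely generated abelian group (R{\o}rdam \cite{Ro}). The crossed product of a Cantor minimal system remembers only its strong orbit equivalence class (Giordano--Putnam--Skau \cite{GPS}).

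Topological conjugacy has been recovered by adding structure to the algebra. Boyle--Tomiyama \cite{BT} obtained flip conjugacy of topologically free homeomorphisms from the crossed product together with its diagonal. Carlsen--Rout \cite{CR} characterized conjugacy of shifts of finite type by the stabilized algebra $\OO_A$ together with its diagonal and its gauge action, and Brix--Carlsen \cite{BC} extended this to all subshifts (cf.\ \cite{ABCE}). Directed graphs have been reconstructed from the Toeplitz algebra, the gauge action and the coefficient algebra in \cite{BLRS}, \cite{BrT}, \cite{DEG}. Frausino--Ng--Sims \cite{FNS} did the same for compact topological graphs with totally disconnected vertex space. Non-selfadjoint operator algebras also determine conjugacy (Davidson--Katsoulis \cite{DK}).

Matsumoto \cite{Ma} introduced $\lambda$-graph bisystems $(\LL^-,\LL^+)$ and their algebras $\OO^+_{\LL^-}$ in order to have $C^*$-algebras that reflect the two-sided dynamics of an arbitrary subshift and whose K-theory gives conjugacy invariants. In \cite{Ma2}, \cite{Ma3} he studied another algebra built from a bisystem, and under a freeness hypothesis he characterized conjugacy by that algebra, two commutative subalgebras and a gauge action.

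We will show that, for a suitable bisystem, the algebra $\OO^+_{\LL^-}$ needs no additional structure. Fix an integer $N\ge2$. In Section 5 we define for every subshift $\Lambda$ a $\lambda$-graph bisystem whose diagram $\LL^-$ presents $\Lambda$, and we write $\mathcal B_{\Lambda,N}$ for its algebra $\OO^+_{\LL^-}$.

\begin{theorem}[Theorem \ref{thm:bisystem}]\label{intro1}
Two subshifts $\Lambda_1,\Lambda_2$ are topologically conjugate if and only if $\mathcal B_{\Lambda_1,N}$ and $\mathcal B_{\Lambda_2,N}$ are isomorphic, if and only if they are Morita equivalent.
\end{theorem}

The information is carried by a corner of $\mathcal B_{\Lambda,N}$, which is a familiar algebra. For a homeomorphism $\varphi$ of a totally disconnected compact metrizable space $X$, let $\T_N(X,\varphi)$ be the universal unital $C^*$-algebra generated by $C(X)$ and $S_1,\dots,S_N$ subject to
\[
S_a^*S_b=\delta_{a,b}1,\qquad fS_a=S_a(f\circ\varphi)\qquad (f\in C(X)).
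\]
It is the Toeplitz--Pimsner algebra of $\varphi$ twisted by the trivial bundle of rank $N$. The following is the main result of the paper.

\begin{theorem}[Theorem \ref{thm:main}]\label{intro2}
Let $\varphi,\psi$ be homeomorphisms of totally disconnected compact metrizable spaces $X,Y$, and let $N\ge2$. The following are equivalent.
\begin{enumerate}
\item $(X,\varphi)$ and $(Y,\psi)$ are topologically conjugate.
\item $\T_N(X,\varphi)$ and $\T_N(Y,\psi)$ are isomorphic.
\item They are Morita equivalent.
\item They are homotopy equivalent.
\item Their Murray--von Neumann semigroups are isomorphic.
\end{enumerate}
\end{theorem}

There is no assumption of expansiveness, freeness or transitivity, and no time reversal occurs in the conclusion. For these algebras the theorem dispenses with both the gauge action and the coefficient algebra used in \cite{FNS}. For continuous surjections the same statement holds with eventual conjugacy in place of conjugacy. When $N\ge 3$, the group $K_0$ with a distinguished submonoid suffices, and factor maps are detected as well (Corollary \ref{cor:factor}).

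The idea is the following. In the Fock representation over $x\in X$, the projection $1_U$ of a clopen set $U$ has rank
\[
1_U(x)+N\,1_U(\varphi(x))+N^2\,1_U(\varphi^2(x))+\cdots .
\]
This is usually infinite, but it converges $N$-adically, and its digits are the itinerary of $x$. We prove that this $N$-adic rank is the only additive extension of the rank of the projections in the ideal of compact operators. Hence every isomorphism respects it.

The quotient $\OO_N(X,\varphi)$ by the relation $\sum_aS_aS_a^*=1$ is one of the algebras studied by Adamo et al.\ \cite{AAF}. For a subshift it is again the algebra of a $\lambda$-graph bisystem, and we denote it by $\OO_{\Lambda,N}$. Its $K_0$-group is the group of continuous maps from $\Lambda$ to the circle which intertwine the shift with multiplication by $N$ (Theorem \ref{thm:K}). All Sturmian shifts give the same algebra $\OO_{\Lambda,N}$ (Example \ref{ex:sturm}), so the quotient is not a complete invariant in general. It is complete when there are enough homoclinic points.

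\begin{theorem}[Corollary \ref{cor:coded}]\label{intro3}
Let $p$ be an odd prime and let $\Lambda_1$ be an infinite coded shift, for instance an infinite irreducible sofic shift. A subshift $\Lambda_2$ is topologically conjugate to $\Lambda_1$ if and only if $\OO_{\Lambda_1,p}$ and $\OO_{\Lambda_2,p}$ are Morita equivalent.
\end{theorem}

None of these theorems can hold for the canonical $\lambda$-graph bisystems of all subshifts. It is stated in \cite[Corollary 9.4]{Ma} that the K-groups of their algebras are conjugacy invariants, but this is not correct.

\begin{proposition}[Corollary \ref{cor:counter}]
The algebra $\OO^+_{\LL^-}$ of the canonical $\lambda$-graph bisystem has $K_1=0$ for the full $2$-shift, and $K_1=\Z$ for its $2$-block presentation.
\end{proposition}

Several earlier ideas are related to our method. Dadarlat \cite{Da} studied when the Cuntz--Pimsner algebras of two vector bundles over one space are isomorphic in terms of the class $1-[E]$. Kubota--Takeishi \cite{KT} recovered Bost--Connes semigroup actions from the K-theory of subquotients. Completions at primes were applied to stationary dimension groups in \cite{BJKR}. The series in Section 6 are those used in arithmetic codings of expansive group automorphisms (see \cite{Sc}).

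Section 2 introduces the algebras. Section 3 constructs the rank functions, which are used in Section 4 to prove Theorem \ref{intro2}. Theorem \ref{intro1} is derived in Section 5. Section 6 computes the K-groups and ideals of $\OO_N(X,\varphi)$, and Section 7 proves Theorem \ref{intro3}. Section 8 treats canonical bisystems. From \cite{Ma} we use only definitions.

We write $\N=\{1,2,\dots\}$, $\Zp=\N\cup\{0\}$ and $[N]=\{1,\dots,N\}$. The set of finite words over $[N]$, including the empty word, is $W_N$. The letter $\K$ stands for the compact operators. All our algebras are separable, so that Morita equivalence is the same as stable isomorphism.

\section{Subshifts, $\lambda$-graph bisystems and Toeplitz algebras}

By a \emph{system} $(X,\varphi)$ we mean a continuous surjection $\varphi$ of a nonempty totally disconnected compact metrizable space $X$. It is \emph{invertible} if $\varphi$ is a homeomorphism. We put $\varphi^*f=f\circ\varphi$. A subshift $\Lambda$ is two-sided unless stated otherwise, $\sigma$ is its left shift, and $B_l(\Lambda)$ is its set of words of length $l$ (see \cite{LM}).

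\begin{definition}
For a system $(X,\varphi)$ and $N\in\N$, let $\T=\T_N(X,\varphi)$ be the universal unital $C^*$-algebra generated by a unital copy of $C(X)$ and elements $S_a$, $a\in[N]$, such that
\begin{equation}\label{eq:rel}
S_a^*S_b=\delta_{a,b}1,\qquad fS_a=S_a(f\circ\varphi)\qquad(a,b\in[N],\ f\in C(X)).
\end{equation}
Put $P=1-\sum_aS_aS_a^*$, let $\I$ be the ideal generated by $P$, and put $\OO_N(X,\varphi)=\T/\I$.
\end{definition}

These are the Toeplitz algebra and the Cuntz--Pimsner algebra of the Hilbert module $C(X)^N$ with the left action $f\cdot\xi=(f\circ\varphi)\xi$. The elements $S_\mu fS_\nu^*$, with $\mu,\nu\in W_N$, span a dense subalgebra of $\T$. For $x\in X$ there is a representation $\pi_x$ of $\T$ on $H=\ell^2(W_N)$ given by
\[
\pi_x(S_a)e_\mu=e_{a\mu},\qquad \pi_x(f)e_\mu=f(\varphi^{|\mu|}(x))e_\mu .
\]
These are the fibres of the Fock representation. We use the following two theorems of Pimsner \cite[Theorems 3.4 and 4.4]{Pim} (see also \cite{Ka}).

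\medskip
\noindent (P1) The family $(\pi_x)_{x\in X}$ is faithful. It identifies $\I$ with $C(X,\K(H))$, the element $S_\mu fPS_\nu^*$ being $f$ times a matrix unit. In particular $\I$ is an essential ideal and $P\T P=C(X)P$.

\smallskip
\noindent (P2) The inclusion $C(X)\subset\T$ induces an isomorphism in K-theory. Thus $K_0(\T)=C(X,\Z)$ and $K_1(\T)=0$.
\medskip

For a clopen set $U$ we have $1_U=1_UP+\sum_aS_a(1_U\circ\varphi)S_a^*$. Hence
\begin{equation}\label{eq:class}
[1_UP]=1_U-N\,1_U\circ\varphi\quad\text{in } K_0(\T)=C(X,\Z),
\end{equation}
and the six-term exact sequence gives
\begin{equation}\label{eq:KO}
\begin{aligned}
K_0(\OO_N(X,\varphi))&\cong C(X,\Z)/(\id-N\varphi^*)C(X,\Z),\\
K_1(\OO_N(X,\varphi))&\cong\Ker(\id-N\varphi^*)\ \text{ in } C(X,\Z).
\end{aligned}
\end{equation}

A surjective local homeomorphism $\tau$ of a compact metrizable space has the Deaconu--Renault groupoid $\{(z,k-l,z')\mid \tau^k(z)=\tau^l(z')\}$, which is \'etale and amenable \cite{Re}. Let $\sigma_+$ be the shift on $[N]^\N$.

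\begin{lemma}\label{lem:groupoid}
If $(X,\varphi)$ is invertible, then $\OO_N(X,\varphi)$ is the $C^*$-algebra of the Deaconu--Renault groupoid of $\varphi^{-1}\times\sigma_+$ on $X\times[N]^\N$.
\end{lemma}
\begin{proof}
Regard $f\in C(X)$ as a function of the first coordinate, and let $S_a$ be the characteristic function of the bisection $\{((x,a\eta),1,(\varphi^{-1}(x),\eta))\}$. Then \eqref{eq:rel} holds and $P=0$. The elements $S_\mu fS_\mu^*$ generate $C(X\times[N]^\N)$, and the supports of the $S_\mu S_\nu^*$ cover the groupoid. So the induced homomorphism is surjective. It is injective on $C(X)$ and intertwines the gauge actions, hence it is injective by the gauge-invariant uniqueness theorem \cite[Theorem 6.4]{Ka}.
\end{proof}

We now recall the definitions of \cite[Sections 3 and 7]{Ma}. A \emph{$\lambda$-graph bisystem} consists of two labeled Bratteli diagrams $\LL^-,\LL^+$ on the same finite vertex sets $V_l$, $l\in\Zp$. The edges of $\LL^-$ go from $V_{l+1}$ to $V_l$, and those of $\LL^+$ from $V_l$ to $V_{l+1}$. In each diagram every vertex is joined to each adjacent level, and an edge is determined by its label and its endpoint in $V_{l+1}$. The \emph{local property} requires, for $u\in V_l$ and $v\in V_{l+2}$, a label-preserving bijection between the configurations
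\[
u\xleftarrow{\ \beta\ }w\xrightarrow{\ \alpha\ }v
\qquad\text{and}\qquad
u\xrightarrow{\ \alpha\ }w'\xleftarrow{\ \beta\ }v,
\]
where $\beta$ labels an edge of $\LL^-$ and $\alpha$ an edge of $\LL^+$.

Let $\Omega_{\LL^-}$ be the space of left-infinite paths $\omega=(\cdots\to u_2\to u_1\to u_0)$ in $\LL^-$. A triple $(\omega,\alpha,\omega')$ is a \emph{transition} if the label sequence of $\omega'$ is that of $\omega$ followed by one more symbol, and for every $l\ge0$ there is an edge of $\LL^+$ labeled $\alpha$ from $u_l$ to the vertex $u'_{l+1}$ of $\omega'$. The space $X^+_{\LL^-}$ consists of the infinite sequences of transitions $(\omega^{i-1},\alpha_i,\omega^i)_{i\ge1}$. The algebra $\OO^+_{\LL^-}$ is the $C^*$-algebra of the Deaconu--Renault groupoid of the shift on $X^+_{\LL^-}$.

\begin{example}\label{ex:product}
Let $\Lambda$ be a subshift and $V_l=B_l(\Lambda)$. For each word $\xi=\xi_1\cdots\xi_{l+1}$ in $V_{l+1}$, draw an edge of $\LL^-$ labeled $\xi_1$ from $\xi$ to $\xi_2\cdots\xi_{l+1}$, and for each $a\in[N]$ an edge of $\LL^+$ labeled $a$ from $\xi_1\cdots\xi_l$ to $\xi$. The local property holds because deleting the first letter commutes with deleting the last. The space $\Omega_{\LL^-}$ is the set of left-infinite rays of $\Lambda$, and the transitions are all the triples $(\omega,a,\omega\beta)$. Hence $X^+_{\LL^-}=\Lambda\times[N]^\N$ with the shift $\sigma\times\sigma_+$. By Lemma \ref{lem:groupoid}, the algebra of this bisystem is
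\[
\OO_{\Lambda,N}:=\OO_N(\Lambda,\sigma^{-1}).
\]
\end{example}

\section{Ranks of projections}

In this section $(X,\varphi)$ is a system and $N\ge2$. For a $C^*$-algebra $A$, let $V(A)$ be the semigroup of Murray--von Neumann equivalence classes of projections in matrix algebras over $A$. We write $w\le v$ if $v=w+w'$ for some $w'$. Since $\I$ is an ideal, $V(\I)$ is a subsemigroup of $V(\T)$, and $w\le v\in V(\I)$ implies $w\in V(\I)$.

For a projection $q\in M_k(\T)$ put
\[
r_x([q])=\operatorname{rank}\pi_x(q)\in\Zp\cup\{\infty\}.
\]
By (P1), the map $v\mapsto(r_x(v))_{x\in X}$ identifies $V(\I)$ with $C(X,\Zp)$, and $[1_UP]$ corresponds to $1_U$. The projection $1_U\in\T$ itself satisfies
\begin{equation}\label{eq:rank}
r_x([1_U])=\sum_{k\ge0}N^k1_U(\varphi^k(x)).
\end{equation}

\begin{lemma}\label{lem:rank}
Let $v\in V(\T)$ and $x\in X$.
\begin{enumerate}
\item $r_x(v)=\sup\{r_x(w)\mid w\in V(\I),\ w\le v\}$.
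\item $r_x(v)<\infty$ if and only if $r_{\varphi(x)}(v)<\infty$.
\item If $v\notin V(\I)$, then $\sup_{y\in X}r_y(v)=\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $v=[q]$ with $q\in M_k(\T)$.

(i) The algebra $qM_k(\I)q$ is a hereditary subalgebra of an AF-algebra, so it has an increasing approximate unit of projections $q_n$. Since $\pi_x(\I)=\K(H)$, the projections $\pi_x(q_n)$ converge strongly to $\pi_x(q)$. This proves (i).

For $\rho\in W_N$ define an isometry $R_\rho$ on $H$ by $R_\rho e_\eta=e_{\eta\rho}$, and let it act diagonally on $H^k$. The $R_\rho$ with $\rho$ of a given length have orthogonal ranges. Let $H_L$ be the closed span of the $e_\eta$ with $|\eta|\ge L$. Suppose that the entries of $t\in M_k(\T)$ are sums of elements $S_\mu fS_\nu^*$ with $|\nu|\le L$. Evaluation on basis vectors gives
\begin{equation}\label{eq:right}
\pi_x(t)R_\rho\xi=R_\rho\,\pi_{\varphi^{|\rho|}(x)}(t)\xi\qquad(\xi\in H_L^k).
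\end{equation}

(ii) The subspace $H_L$ has finite codimension. By \eqref{eq:right} and continuity, $\pi_x(t)R_a-R_a\pi_{\varphi(x)}(t)$ is compact for all $t\in M_k(\T)$ and $a\in[N]$. As $1-\sum_aR_aR_a^*$ has finite rank, $\pi_x(q)$ is compact if and only if $\pi_{\varphi(x)}(q)$ is compact.

(iii) Choose $t$ and $L$ as above with $\|q-t\|<1/4$. Put $E_L=\sum_{|\mu|=L}S_\mu S_\mu^*$, acting diagonally. Since $1-E_L\in\I$ and $q\notin M_k(\I)$, we have $\|qE_L\|=1$. So there are $z\in X$ and a unit vector $\xi\in H_L^k$ with $\|\pi_z(q)\xi\|>3/4$, and then $\|\pi_z(t)\xi\|>1/2$. Given $m$, take $y$ with $\varphi^m(y)=z$. The $N^m$ vectors $R_\rho\xi$ with $|\rho|=m$ are orthonormal. By \eqref{eq:right}, every $\zeta$ in their span satisfies $\|\pi_y(t)\zeta\|\ge\|\zeta\|/2$, and hence $\|\pi_y(q)\zeta\|\ge\|\zeta\|/4$. Therefore $r_y(v)\ge N^m$.
\end{proof}

It follows that $V(\I)$ can be recognized inside the abstract semigroup $V(\T)$.

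\begin{proposition}\label{prop:bounded}
An element $v\in V(\T)$ belongs to $V(\I)$ if and only if there is $n\in\N$ such that $nw\le v$ holds only for $w=0$.
\end{proposition}
\begin{proof}
If $v\in V(\I)$, take $n>\max_xr_x(v)$. Suppose that $v\notin V(\I)$ and let $n\in\N$. By Lemma \ref{lem:rank} (iii) and (i), there are $x\in X$ and $w\in V(\I)$ with $w\le v$ and $r_x(w)\ge n$. Then $n[1_UP]\le w\le v$ for a small clopen neighborhood $U$ of $x$.
\end{proof}

Let $\ZN=\varprojlim\Z/N^k\Z$ be the ring of $N$-adic integers. It contains $\Z$, the element $N$ is not a zero divisor in it, and $\Z\cap N\ZN=N\Z$.

\begin{proposition}\label{prop:adic}
For each $x\in X$ there is exactly one homomorphism $d_x:K_0(\T)\to\ZN$ such that $d_x([1_UP])=1_U(x)$ for all clopen sets $U$. It is given by
\begin{equation}\label{eq:adic}
d_x(f)=\sum_{k\ge0}N^kf(\varphi^k(x))\qquad(f\in C(X,\Z)=K_0(\T)).
\end{equation}
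In particular, for each $g\in K_0(\T)$ the function $x\mapsto d_x(g)-Nd_{\varphi(x)}(g)$ belongs to $C(X,\Z)$.
\end{proposition}
\begin{proof}
By \eqref{eq:class}, the condition on $d_x$ says that $d_x(f)-Nd_x(f\circ\varphi)=f(x)$ for all $f\in C(X,\Z)$. The series \eqref{eq:adic} satisfies this. Conversely, iterating the condition gives
\[
d_x(f)\equiv\sum_{k<n}N^kf(\varphi^k(x))\pmod{N^n\ZN}
\]
for every $n$. The last assertion holds because $d_x(f)-Nd_{\varphi(x)}(f)=f(x)$.
\end{proof}

We call $d_x$ the \emph{$N$-adic rank} at $x$. Since it extends $r_x$ from $V(\I)$, the map $K_0(\I)\to K_0(\T)$ is injective. We write $K_0(\T)_{\mathrm{fin}}$ for the image of $V(\I)$, that is, for the submonoid $(\id-N\varphi^*)C(X,\Zp)$ of $C(X,\Z)$.

\section{Topological conjugacy and Toeplitz algebras}

Let $(X,\varphi)$ and $(Y,\psi)$ be systems and $N\ge2$. We abbreviate their algebras to $\T_X\supset\I_X$ and $\T_Y\supset\I_Y$.

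\begin{definition}
A continuous map $h:X\to Y$ is \emph{eventually equivariant} if for every clopen set $U\subset Y$ there is $n$ such that
\begin{equation}\label{eq:ev}
1_U\circ\psi^k\circ h\circ\varphi=1_U\circ\psi^{k+1}\circ h\qquad\text{for all }k\ge n.
\end{equation}
A homeomorphism $h$ is an \emph{eventual conjugacy} if both $h$ and $h^{-1}$ are eventually equivariant.
\end{definition}

For one-sided subshifts it suffices to test cylinder sets of length one. Condition \eqref{eq:ev} then says that $\psi^n\circ h\circ\varphi=\psi^{n+1}\circ h$ for some $n$, so we recover the one-sided eventual conjugacy of Matsumoto \cite{MaZ}. It should not be confused with conjugacy of all large powers.

The next proposition is the main step.

\begin{proposition}\label{prop:key}
Let $h:X\to Y$ be continuous, and let $\Theta:K_0(\T_Y)\to K_0(\T_X)$ be a homomorphism such that
\begin{equation}\label{eq:theta}
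\Theta([1_UP])=[1_{h^{-1}(U)}P]\qquad\text{for all clopen }U\subset Y.
\end{equation}
If $N=2$, assume in addition the following.
\begin{itemize}
\item[$(*)$] For every $x\in X$ and every clopen $U\subset Y$, the forward orbit of $h(\varphi(x))$ visits $U$ at only finitely many times if and only if the forward orbit of $\psi(h(x))$ does.
\end{itemize}
Then $h$ is eventually equivariant.
\end{proposition}
\begin{proof}
By \eqref{eq:theta} and the uniqueness in Proposition \ref{prop:adic}, we have $d_x\circ\Theta=d_{h(x)}$ for all $x\in X$. Fix a clopen set $U\subset Y$ and put $F(y)=d_y([1_U])$. Applying the last assertion of Proposition \ref{prop:adic} to $\Theta([1_U])$ and to $[1_U]$, we see that both
\[
F\circ h-N\,F\circ h\circ\varphi\qquad\text{and}\qquad F\circ h-N\,F\circ\psi\circ h
\]
belong to $C(X,\Z)$. Put
\[
c_k=1_U\circ\psi^k\circ h\circ\varphi-1_U\circ\psi^{k+1}\circ h,
\qquad
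D_n=\sum_{k\ge0}N^kc_{n+k}:X\to\ZN .
\]
Then $D_0=F\circ h\circ\varphi-F\circ\psi\circ h$, so $ND_0\in C(X,\Z)$. Since $\Z\cap N\ZN=N\Z$ and $N$ is not a zero divisor, $D_0\in C(X,\Z)$. The same argument applied to
\begin{equation}\label{eq:rec}
ND_{n+1}=D_n-c_n
\end{equation}
shows inductively that $D_n\in C(X,\Z)$ for all $n$.

Fix $x$. As $|c_n|\le1$, we have $N|D_{n+1}(x)|\le|D_n(x)|+1$. Thus $D_n(x)=0$ implies $D_{n+1}(x)=0$. If $D_n(x)\ne0$, then $|D_{n+1}(x)|\le|D_n(x)|$, and equality forces $N=2$ and $|D_n(x)|=1$.

Suppose that $D_n(x)\neq0$ for all $n$. Then $N=2$ and $|D_n(x)|=1$ for large $n$. For such $n$, \eqref{eq:rec} forces $D_{n+1}(x)=D_n(x)=-c_n(x)$. So $c_n(x)$ is eventually equal to a nonzero constant. This means that one of the forward orbits of $h(\varphi(x))$ and $\psi(h(x))$ eventually stays in $U$, while the other eventually stays outside $U$. This contradicts $(*)$.

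Hence the open sets $\{D_n=0\}$ increase and cover $X$. By compactness $D_n=0$ for all large $n$, and then $c_n=0$ for all large $n$ by \eqref{eq:rec}.
\end{proof}

\begin{lemma}\label{lem:iso}
If $(X,\varphi)$ and $(Y,\psi)$ are eventually conjugate, there is an isomorphism $\T_X\to\T_Y$ which maps $\I_X$ onto $\I_Y$.
\end{lemma}
\begin{proof}
We may assume that $X=Y$ and that the identity is an eventual conjugacy. By (P1), both algebras consist of families of operators on $H$ indexed by $X$. They have the same isometries $S_a$ and the same ideal $C(X,\K(H))$. Write $\pi^\varphi(f)$ and $\pi^\psi(f)$ for the two families representing a locally constant function $f$.

There is $n$ with $f\circ\psi^k\circ\varphi=f\circ\psi^{k+1}$ for all $k\ge n$. By induction, $f\circ\psi^n\circ\varphi^m=f\circ\psi^{n+m}$ for all $m\ge0$. Hence the family
\[
\pi^\psi(f)-\sum_{|\mu|=n}S_\mu\,\pi^\varphi(f\circ\psi^n)\,S_\mu^*
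\]
vanishes on $H_n$. It is diagonal with continuous entries, so it lies in $C(X,\K(H))$. Therefore $\T_N(X,\psi)\subset\T_N(X,\varphi)$. By symmetry the two algebras are equal.
\end{proof}

The passage to a two-sided conjugacy is a standard limiting argument.

\begin{lemma}\label{lem:limit}
Let both systems be invertible and let $h:X\to Y$ be eventually equivariant. Then the maps $h_n=\psi^n\circ h\circ\varphi^{-n}$ converge uniformly to a continuous map $h_\infty$ with $h_\infty\circ\varphi=\psi\circ h_\infty$. If $h$ is surjective, so is $h_\infty$. If $h$ is an eventual conjugacy, then $h_\infty$ is a conjugacy.
\end{lemma}
\begin{proof}
Composing \eqref{eq:ev} with $\varphi^{-k-1}$ gives $1_U\circ h_k=1_U\circ h_{k+1}$ for large $k$. So for each clopen set $U$ the sets $h_n^{-1}(U)$ are eventually constant. Since $Y$ has clopen partitions of arbitrarily small mesh, $h_n$ converges uniformly to a continuous map $h_\infty$, and $h_\infty^{-1}(U)=h_n^{-1}(U)$ for large $n$. Equivariance follows from $h_{n+1}\circ\varphi=\psi\circ h_n$. If $h$ is surjective, then $h_\infty^{-1}(U)\ne\emptyset$ for all nonempty clopen $U$, so $h_\infty$ is surjective. If $h$ is an eventual conjugacy, then $(h^{-1})_n=(h_n)^{-1}$, and hence $(h^{-1})_\infty$ is inverse to $h_\infty$.
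\end{proof}

\begin{theorem}\label{thm:main}
Let $(X,\varphi)$ and $(Y,\psi)$ be systems and $N\ge2$. The following are equivalent.
\begin{enumerate}
\item The systems are eventually conjugate.
\item $\T_N(X,\varphi)$ and $\T_N(Y,\psi)$ are isomorphic.
\item They are Morita equivalent.
\item They are homotopy equivalent.
\item The semigroups $V(\T_N(X,\varphi))$ and $V(\T_N(Y,\psi))$ are isomorphic.
\end{enumerate}
If $N\ge3$, these conditions are also equivalent to the following.
\begin{enumerate}
\setcounter{enumi}{5}
\item There is a group isomorphism $K_0(\T_Y)\to K_0(\T_X)$ which maps $K_0(\T_Y)_{\mathrm{fin}}$ onto $K_0(\T_X)_{\mathrm{fin}}$.
\end{enumerate}
If both systems are invertible, the conditions hold if and only if the systems are topologically conjugate.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:iso}, (i) implies (ii) and (vi). Condition (ii) implies (iii) and (iv). Each of these implies (v), because $V$ is stable and homotopy invariant.

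(v) $\Longrightarrow$ (i): Let $\Theta:V(\T_Y)\to V(\T_X)$ be an isomorphism. By Proposition \ref{prop:bounded}, it restricts to an isomorphism $C(Y,\Zp)\to C(X,\Zp)$. The characteristic functions are exactly the elements $g$ such that $2g'\le g$ implies $g'=0$. So $\Theta$ induces an order isomorphism between the Boolean algebras of clopen sets. By Stone duality there is a homeomorphism $h:X\to Y$ satisfying \eqref{eq:theta}.

Thus $r_x\circ\Theta=r_{h(x)}$ on $V(\I_Y)$, and by Lemma \ref{lem:rank} (i) this holds on all of $V(\T_Y)$. By Lemma \ref{lem:rank} (ii), for $v\in V(\T_Y)$ the four quantities
\[
r_{h(\varphi(x))}(v)=r_{\varphi(x)}(\Theta(v)),\qquad r_x(\Theta(v)),\qquad r_{h(x)}(v),\qquad r_{\psi(h(x))}(v)
\]
are all finite or all infinite. Taking $v=[1_U]$ and using \eqref{eq:rank}, we obtain $(*)$. The algebras are unital, so $\Theta$ induces an isomorphism of $K_0$-groups. By Proposition \ref{prop:key}, $h$ is eventually equivariant. The same argument for $\Theta^{-1}$ applies to $h^{-1}$.

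(vi) $\Longrightarrow$ (i) for $N\ge3$: The isomorphism again restricts to an isomorphism $C(Y,\Zp)\to C(X,\Zp)$, which gives a homeomorphism $h$ satisfying \eqref{eq:theta}. Proposition \ref{prop:key} applies to $h$ and $h^{-1}$ without $(*)$.

The last assertion follows from Lemma \ref{lem:limit}.
\end{proof}

\begin{remark}
The integer $N$ is determined as well. The class $[P]$ is the element of $V(\I)$ having rank one everywhere. By \eqref{eq:class}, $N-1$ is the largest integer dividing it in $K_0(\T)$.
\end{remark}

\begin{corollary}\label{cor:factor}
Let $(X,\varphi)$ and $(Y,\psi)$ be invertible systems.
\begin{enumerate}
\item For $N\ge2$, the group $\Aut(X,\varphi)$ of self-conjugacies is a retract of $\Aut(\T_X)$.
\item For $N\ge3$, the system $(Y,\psi)$ is a factor of $(X,\varphi)$ if and only if there is an injective $*$-homomorphism $\Phi:\T_Y\to\T_X$ with $\Phi(P)=P$.
\end{enumerate}
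\end{corollary}
\begin{proof}
An equivariant continuous map $h:X\to Y$ induces a homomorphism $h^*:\T_Y\to\T_X$ with $f\mapsto f\circ h$ and $S_a\mapsto S_a$. It satisfies $\pi_x\circ h^*=\pi_{h(x)}$, so it is injective when $h$ is surjective.

(i) By the proof of Theorem \ref{thm:main}, an automorphism $\alpha$ determines an eventual conjugacy $h_\alpha$, and $h_{\alpha\beta}=h_\beta\circ h_\alpha$. The operation $h\mapsto h_\infty$ respects composition, because each operation $h\mapsto h_n$ does, and it fixes conjugacies. So $\alpha\mapsto((h_\alpha)_\infty)^{-1}$ is a homomorphism, and it is split by $g\mapsto(g^{-1})^*$.

(ii) A factor map $h$ gives $\Phi=h^*$. Conversely, $\Phi$ restricts to a unital embedding $C(Y)P\to C(X)P$ by (P1). So $\Phi(fP)=(f\circ h)P$ for a continuous surjection $h$. Apply Proposition \ref{prop:key} to $K_0(\Phi)$, and then Lemma \ref{lem:limit}.
\end{proof}

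\section{A complete $\lambda$-graph bisystem for a subshift}

Let $\Lambda$ be a subshift and $N\ge2$. We enlarge Example \ref{ex:product} by a counter and one new symbol $\star$. Put $V_l=B_l(\Lambda)\times\{0,1,\dots,l\}$. For each vertex $(\xi,j)\in V_{l+1}$ with $\xi=\xi_1\cdots\xi_{l+1}$, draw the following edges:
\begin{align*}
\text{in }\LL^-:&\quad (\xi,j)\xrightarrow{\ \xi_1\ }(\xi_2\cdots\xi_{l+1},\min(j,l)),\\
\text{in }\LL^+:&\quad (\xi_1\cdots\xi_l,0)\xrightarrow{\ a\ }(\xi,0)\quad\text{for all }a\in[N],\ \text{ if }j=0,\\
&\quad (\xi_1\cdots\xi_l,j-1)\xrightarrow{\ \star\ }(\xi,j)\quad\text{if }j\ge1.
\end{align*}
The local property follows from $\min(j,l+1)-1=\min(j-1,l)$. So this is a $\lambda$-graph bisystem, and the words labeling paths of $\LL^-$ are exactly the words of $\Lambda$. We denote its algebra $\OO^+_{\LL^-}$ by $\mathcal B_{\Lambda,N}$.

A point of $\Omega_{\LL^-}$ is a left-infinite ray $\omega$ of $\Lambda$ together with a counter $j\in\Zp\cup\{\infty\}$. The transitions are
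\[
((\omega,0),a,(\omega\beta,0))\qquad\text{and}\qquad((\omega,j),\star,(\omega\beta,j+1)),
\]
where $\infty+1=\infty$. Let $\Xi$ be the space of infinite paths in the graph on $\Zp\cup\{\infty\}$ which has $N$ loops at $0$ and an edge $\star$ from $j$ to $j+1$ for each $j$. It is topologized as a closed subset of $(\Zp\cup\{\infty\})\times([N]\cup\{\star\})^\N$ by means of the initial vertex and the labels. Then
\begin{equation}\label{eq:product}
X^+_{\LL^-}=\Lambda\times\Xi,
\end{equation}
and its shift is the product of $\sigma$ and the shift on $\Xi$. The second factor does not depend on $\Lambda$.

Let $\Xi_0$ be the clopen set of paths starting at $0$. Let $q_0\in\mathcal B_{\Lambda,N}$ be the characteristic function of $\Lambda\times\Xi_0$, and let $\mathcal J$ be the ideal generated by $q_0$.

\begin{lemma}\label{lem:corner}
We have $q_0\mathcal B_{\Lambda,N}q_0\cong\T_N(\Lambda,\sigma^{-1})$ and $\mathcal B_{\Lambda,N}/\mathcal J\cong C(\Lambda)\rtimes\Z$.
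\end{lemma}
\begin{proof}
The paths in $\Xi_0$ are the elements of $[N]^\N$ and the paths $\mu\star^\infty$ with $\mu\in W_N$. The corner is the algebra of the reduction of the groupoid to $\Lambda\times\Xi_0$. Let $S_a$ be the characteristic function of
\[
\{((x,a\eta),1,(\sigma(x),\eta))\mid x\in\Lambda,\ \eta\in\Xi_0\}.
\]
Together with $C(\Lambda)q_0$, these elements satisfy \eqref{eq:rel} for $\varphi=\sigma^{-1}$, with unit $q_0$. The elements $S_\mu fS_\mu^*$ generate $C(\Lambda\times\Xi_0)$.

The supports of the $S_\mu S_\nu^*$ cover the reduced groupoid. Indeed, if two points of $\Lambda\times\Xi_0$ meet under iteration when the counter is $j\ge1$, then they have already met $j$ steps earlier, when the counter was $0$, because $\sigma$ is invertible. So we obtain a surjection from $\T_N(\Lambda,\sigma^{-1})$ onto the corner.

It sends $P$ to the characteristic function of $\Lambda\times\{\star^\infty\}\subset\Lambda\times\Xi_0$. Hence it is injective on $C(\Lambda)P$, and so on $\I=C(\Lambda,\K(H))$. Since $\I$ is essential, the map is injective.

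The ideal $\mathcal J$ corresponds to the open invariant set of points with finite counter. Its complement is a copy of $(\Lambda,\sigma)$. As the groupoid is amenable, the quotient is $C(\Lambda)\rtimes\Z$.
\end{proof}

We use the following fact from \cite{KMR}: every cocompact action of a supramenable group, such as $\Z$, on a nonempty locally compact Hausdorff space has a nonzero invariant Radon measure. Minimal actions are cocompact.

\begin{lemma}\label{lem:finite}
For an invertible system $(X,\varphi)$, no nonzero projection in a matrix algebra over $C(X)\rtimes\Z$ is properly infinite.
\end{lemma}
\begin{proof}
Let $q\in M_k(C(X)\rtimes\Z)$ be a nonzero projection. For a closed invariant set $Z$, let $q_Z$ be its image in $M_k(C(Z)\rtimes\Z)$. Let $E$ be the canonical conditional expectation onto $M_k(C(X))$. By faithfulness of the canonical expectations, $q_Z=0$ if and only if $E(q)$ vanishes on $Z$.

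The crossed product of a decreasing intersection is the inductive limit of the crossed products, and nonzero projections have norm one. So Zorn's lemma gives a set $Z$ which is minimal subject to $q_Z\ne0$. Let $Z_0$ be the closure of the union of all proper closed invariant subsets of $Z$. Then $E(q)$ vanishes on $Z_0$. Hence $W=Z\setminus Z_0$ is nonempty and $q_Z\in M_k(C_0(W)\rtimes\Z)$.

The action on $W$ is minimal, so it has an invariant Radon measure of full support. This measure gives a faithful densely defined lower semicontinuous trace on $C_0(W)\rtimes\Z$. Such a trace is finite on projections. Thus $q_Z$ is a nonzero finite projection, and $q$ is not properly infinite.
\end{proof}

\begin{theorem}\label{thm:bisystem}
For subshifts $\Lambda_1,\Lambda_2$ and $N\ge2$, the following are equivalent.
\begin{enumerate}
\item $\Lambda_1$ and $\Lambda_2$ are topologically conjugate.
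\item $\mathcal B_{\Lambda_1,N}$ and $\mathcal B_{\Lambda_2,N}$ are isomorphic.
\item $\mathcal B_{\Lambda_1,N}$ and $\mathcal B_{\Lambda_2,N}$ are Morita equivalent.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{eq:product}, (i) implies (ii), and (ii) implies (iii). The projection $q_0$ is properly infinite because $N\ge2$. By Lemmas \ref{lem:corner} and \ref{lem:finite}, every properly infinite projection of $\mathcal B_{\Lambda,N}\otimes\K$ lies in $\mathcal J\otimes\K$. So $\mathcal J\otimes\K$ is the ideal generated by the properly infinite projections, and every stable isomorphism preserves it. By Lemma \ref{lem:corner}, $\T_N(\Lambda,\sigma^{-1})$ is a full corner of $\mathcal J$. Hence (iii) implies that $\T_N(\Lambda_1,\sigma^{-1})$ and $\T_N(\Lambda_2,\sigma^{-1})$ are Morita equivalent. Theorem \ref{thm:main} gives (i).
\end{proof}

\section{K-groups for $\OO_N(X,\varphi)$}

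In this section and the next, all systems are invertible. A set $Z\subset X$ is called invariant if $\varphi(Z)=Z$. Let $N\ge2$. For a closed invariant set $Z$ put
\begin{align*}
\Gamma(X)&=\{F\in C(X,\R/\Z)\mid F\circ\varphi^{-1}=NF\},\\
\Gamma(X,Z)&=\{F\in\Gamma(X)\mid F|_Z=0\}.
\end{align*}
For $f\in C(X,\R)$ put
\[
\tilde f=\sum_{k\ge1}N^{-k}f\circ\varphi^{-k},\qquad \hat f=\tilde f\bmod\Z .
\]
The map $f\mapsto\tilde f$ is the inverse of $N\varphi^*-\id$ on $C(X,\R)$.

\begin{theorem}\label{thm:K}
The map $f\mapsto\hat f$ on $C(X,\Z)$ induces an isomorphism
\[
K_0(\OO_N(X,\varphi))\cong\Gamma(X),
\]
and $K_1(\OO_N(X,\varphi))=0$. For a closed invariant set $Z$, the quotient map $\OO_N(X,\varphi)\to\OO_N(Z,\varphi)$ induces the restriction map $\Gamma(X)\to\Gamma(Z)$, which is surjective.
\end{theorem}
\begin{proof}
We use \eqref{eq:KO}. The operator $\id-N\varphi^*$ is injective, so $K_1=0$. If $f\in C(X,\Z)$, then $N\tilde f\circ\varphi-\tilde f=f$ shows that $\hat f\in\Gamma(X)$. Moreover $\hat f=0$ exactly when $\tilde f\in C(X,\Z)$, that is, when $f\in(\id-N\varphi^*)C(X,\Z)$.

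Every $F\in\Gamma(X)$ lifts to some $G\in C(X,\R)$, since $X$ is totally disconnected. Then $f=NG\circ\varphi-G$ is integer-valued and $\hat f=F$. All these maps commute with restriction to $Z$, and $C(X,\Z)\to C(Z,\Z)$ is surjective.
\end{proof}

\begin{lemma}\label{lem:ideals}
The ideals of $\OO_N(X,\varphi)$ are the kernels of the quotient maps onto $\OO_N(Z,\varphi)$. This is an order-reversing bijection between ideals and closed invariant sets $Z\subset X$, the empty set included.
\end{lemma}
\begin{proof}
Consider the groupoid of Lemma \ref{lem:groupoid}. The orbit of $(x,\eta)$ contains $(x,\eta')$ whenever $\eta'$ differs from $\eta$ in finitely many places. So its closure contains $\{x\}\times[N]^\N$. Therefore the closed invariant subsets of the unit space are the sets $Z\times[N]^\N$ with $Z$ closed and invariant. In each of them the points $(x,\eta)$ with $\eta$ not eventually periodic are dense, and these points have trivial isotropy. For an amenable second countable Hausdorff \'etale groupoid with this property, the ideals correspond bijectively to the open invariant subsets of the unit space (\cite{Re91}, see also \cite{Sims}).
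\end{proof}

\begin{example}\label{ex:sturm}
Let $\theta\in(0,1/2)$ be irrational. The Sturmian system $(X_\theta,\varphi)$ is obtained from the rotation by $\theta$ on $\R/\Z$ by doubling the points $k\theta$, $k\in\Z$. Send $f\in C(X_\theta,\Z)$ to the Laurent polynomial whose $k$th coefficient is the jump of $f$ at $k\theta$. The kernel consists of the constants, and the image is the free module $(1-t)\Z[t,t^{-1}]$. So $C(X_\theta,\Z)\cong\Z\oplus\Z[t,t^{-1}]$, where $\varphi^*$ acts as $1\oplus t^{-1}$. By \eqref{eq:KO},
\[
K_0(\OO_N(X_\theta,\varphi))\cong\Z/(N-1)\Z\oplus\Z[1/N],\qquad [1]=(1,0),\qquad K_1=0 .
\]
These algebras are unital Kirchberg algebras satisfying the UCT \cite{AAF}, so they are all isomorphic by the Kirchberg--Phillips theorem \cite{Ph}.

On the other hand, the systems are pairwise non-conjugate, since their groups of eigenvalues differ. By Theorem \ref{thm:main}, the algebras $\T_N(X_\theta,\varphi)$ are pairwise not Morita equivalent. They are extensions of one and the same Kirchberg algebra by one and the same AF-algebra. Thus the dynamics is stored in the extension.
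\end{example}

\section{Coded shifts}

Throughout this section $N=p$ is an odd prime. A point $x$ is \emph{homoclinic} to a periodic orbit $Q$ if $x\notin Q$ and the distance from $\varphi^k(x)$ to $Q$ tends to $0$ as $|k|\to\infty$.

\begin{definition}
An invertible system $(X,\varphi)$ satisfies \emph{condition} (H) if it has two distinct periodic orbits $Q_1,Q_2$ such that, for $i=1,2$, the points homoclinic to $Q_i$ are dense in $X\setminus Q_i$.
\end{definition}

\begin{lemma}\label{lem:sep}
Let $Z\subset X$ be closed and invariant, and let $x\notin Z$. There is $F\in\Gamma(X,Z)$ with $F(x)\ne0$. Given $y\ne x$, it can be chosen with $F(x)\ne F(y)$ and $F(x)\neq-F(y)$. In particular $\Gamma(X)$ is finite if and only if $X$ is finite.
\end{lemma}
\begin{proof}
Take a clopen neighborhood $U$ of $x$ which misses $Z$ and $y$. Put $G=\sum_{k\ge0}p^{-k-1}1_U\circ\varphi^{-k}$. Then $F=G\bmod\Z$ belongs to $\Gamma(X,Z)$, and
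\[
\frac1p\le G(x)\le\frac1{p-1},\qquad 0\le G(y)\le\frac1{p(p-1)} .
\]
As $p\ge3$, the numbers $G(x)$ and $G(x)\pm G(y)$ lie strictly between $0$ and $1$.

If $\Gamma(X)$ is finite, each of its elements takes finitely many values. These elements separate points, so $X$ is finite. Conversely, for a periodic orbit $Q$ of length $n$ the group $\Gamma(Q)$ is cyclic of order $p^n-1$.
\end{proof}

Homoclinic orbits can be recognized from the ideals and the K-groups.

\begin{lemma}\label{lem:homoclinic}
Let $Q$ be a periodic orbit and let $Z\supsetneq Q$ be a closed invariant set. Then $Z\setminus Q$ is the orbit of a point $x$ homoclinic to $Q$ if and only if
\begin{itemize}
\item[\textup{(a)}] the only closed invariant subsets of $Z$ are $\emptyset$, $Q$ and $Z$, and
\item[\textup{(b)}] $\Gamma(Z,Q)\cong\Z[1/p]$.
\end{itemize}
In this case an isomorphism $\Z[1/p]\ni\theta\mapsto F_\theta\in\Gamma(Z,Q)$ is given by $F_\theta(\varphi^k(x))=p^{-k}\theta\bmod\Z$.
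\end{lemma}
\begin{proof}
Suppose that $Z\setminus Q$ is the orbit of a homoclinic point $x$. Then (a) is clear. An element of $\Gamma(Z,Q)$ is the same as a sequence $t_k=F(\varphi^k(x))$ in $\R/\Z$ with $t_{k-1}=pt_k$ and $t_k\to0$ as $|k|\to\infty$. For large $|k|$, the real lifts $\theta_k$ of $t_k$ nearest to $0$ satisfy $\theta_{k-1}=p\theta_k$. Letting $k\to+\infty$, we find a unique $\theta\in\R$ with $t_k=p^{-k}\theta\bmod\Z$ for all $k$. The condition as $k\to-\infty$ then says that $t_k=0$ eventually, that is, $\theta\in\Z[1/p]$. This proves (b) and the last assertion.

Conversely assume (a) and (b), and put $W=Z\setminus Q$. By (a), every point of $W$ has a dense orbit in $Z$. Choose a clopen neighborhood $O\ne Z$ of $Q$ in $Z$, and put $C=Z\setminus O$. The forward limit set of a point of $C$ contains $Q$, so its forward orbit has arbitrarily long runs in $O$. Take a limit of the points of $C$ which immediately precede such runs. This gives $y_+\in C$ with $\varphi^k(y_+)\in O$ for all $k\ge1$. By (a), the forward limit set of $y_+$ is $Q$. In the same way there is $y_-\in C$ whose backward limit set is $Q$.

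For $f\in C_c(W,\Z)$ define
\[
m_+(f)=\sum_{k\in\Z}p^kf(\varphi^k(y_+))\in\R,\qquad
m_-(f)=\sum_{k\in\Z}p^kf(\varphi^k(y_-))\in\Q_p,
\]
where $\Q_p$ is the field of $p$-adic numbers. The first series has only finitely many nonzero terms with $k>0$, and the second only finitely many with $k<0$. So both converge. Both $m_+$ and $m_-$ vanish on $(\id-p\varphi^*)C_c(W,\Z)$.

Let $\kappa(f)\in\Z[1/p]$ be the image of $\hat f\in\Gamma(Z,Q)$ under the isomorphism in (b). If $\kappa(f)=0$, then $\tilde f$ is integer-valued and vanishes on $Q$. Hence $\tilde f\in C_c(W,\Z)$, and $f=p\tilde f\circ\varphi-\tilde f$ gives $m_\pm(f)=0$. So $m_+$ and $m_-$ factor through a subgroup of $\Q$. It follows that $m_\pm=c_\pm\kappa$ for some $c_+\in\R$ and $c_-\in\Q_p$.

Let $U\subset W$ be nonempty, compact and open. The orbits of $y_+$ and $y_-$ both meet $U$, so $m_+(1_U)>0$ and $m_-(1_U)\ne0$. Thus $c_+$, $c_-$ and $\kappa(1_U)$ are nonzero. Every nonzero $s\in\Z[1/p]$ satisfies $|s|\,|s|_p\ge1$. Therefore
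\begin{equation}\label{eq:productformula}
m_+(1_U)\,|m_-(1_U)|_p\ge|c_+|\,|c_-|_p>0 .
\end{equation}

Suppose that $W$ has no isolated point, and let $L\in\N$. The set $C$ contains only finitely many of the points $\varphi^k(y_+)$ with $k>-L$ and $\varphi^k(y_-)$ with $k<L$. Choose a nonempty compact open set $U\subset C$ avoiding them. Then $m_+(1_U)\le2p^{-L}$ and $|m_-(1_U)|_p\le p^{-L}$. This contradicts \eqref{eq:productformula} for large $L$.

Hence $W$ has an isolated point $x$. Every orbit in $W$ is dense and so contains $x$, which means that $W$ is the orbit of $x$. By (a), $x$ is not periodic. Being isolated, it belongs to neither of its limit sets. By (a) again, both limit sets are $Q$.
\end{proof}

\begin{theorem}\label{thm:coded}
Let $p$ be an odd prime. Let $(X,\varphi)$ satisfy condition \textup{(H)}, and let $(Y,\psi)$ be any invertible system. The following are equivalent.
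\begin{enumerate}
\item The systems are topologically conjugate.
\item $\OO_p(X,\varphi)$ and $\OO_p(Y,\psi)$ are isomorphic.
\item They are Morita equivalent.
\item There are an isomorphism $Z\mapsto Z'$ between the lattices of closed invariant subsets of $X$ and $Y$, and a group isomorphism $\Phi:\Gamma(X)\to\Gamma(Y)$, such that $\Phi(\Gamma(X,Z))=\Gamma(Y,Z')$ for all $Z$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications (i) $\Longrightarrow$ (ii) $\Longrightarrow$ (iii) are clear. Lemma \ref{lem:ideals} and Theorem \ref{thm:K} give (iii) $\Longrightarrow$ (iv). Assume (iv). Since restriction maps are surjective, $\Phi$ induces isomorphisms
\[
\Gamma(Z,Z_1)\cong\Gamma(Z',Z_1')\qquad(Z_1\subset Z).
\]
Let $Q$ be one of the orbits $Q_1,Q_2$ in condition (H). Then $Q'$ is a minimal set and $\Gamma(Q')\cong\Gamma(Q)$ is finite. So $Q'$ is a periodic orbit by Lemma \ref{lem:sep}.

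Let $\Delta_Q$ be the set of pairs $(x,y)\in X\times Y$ for which there is $\varepsilon\in\{1,-1\}$ with
\[
(\Phi F)(y)=\varepsilon F(x)\qquad\text{for all }F\in\Gamma(X,Q).
\]
This set is closed and contains $Q\times Q'$. Multiplying the equation by $p$ shows that $\varphi^{-1}\times\psi^{-1}$ maps $\Delta_Q$ into itself.

\emph{Step 1: $\Delta_Q$ projects onto $X$.} Let $x$ be homoclinic to $Q$, and let $Z$ be its orbit closure. By Lemma \ref{lem:homoclinic}, $Z'\setminus Q'$ is the orbit of a point $y$ homoclinic to $Q'$. In the coordinates of that lemma, the isomorphism $\Gamma(Z,Q)\to\Gamma(Z',Q')$ is an automorphism of $\Z[1/p]$. So it is multiplication by $\varepsilon p^j$ for some $\varepsilon=\pm1$ and $j\in\Z$. Then $(x,\psi^j(y))\in\Delta_Q$. The projection of $\Delta_Q$ is closed, so it is all of $X$ by condition (H).

\emph{Step 2: $\Delta_Q$ defines a map on $X\setminus Q$.} Let $(x,y)\in\Delta_Q$ with $x\notin Q$. Lemma \ref{lem:sep}, applied in $X$ and in $Y$, shows that $y\notin Q'$, that $x$ determines $y$, and that $y$ determines $x$. We obtain an injective map $h_Q:X\setminus Q\to Y\setminus Q'$. It is equivariant, and it is continuous because its graph is closed and $Y$ is compact.

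\emph{Step 3: the maps $h_i=h_{Q_i}$ glue.} Let $x\notin Q_1\cup Q_2$. Since $(Q_1\cup Q_2)'=Q_1'\cup Q_2'$, every $G\in\Gamma(Y,Q_1'\cup Q_2')$ satisfies
\[
G(h_1(x))=\pm(\Phi^{-1}G)(x)=\pm G(h_2(x)).
\]
By Lemma \ref{lem:sep} in $X$, these values are nonzero for some $G$, so $h_1(x)\notin Q_1'\cup Q_2'$. By the same lemma in $Y$, $h_1(x)=h_2(x)$. Hence $h_1$ and $h_2$ define a continuous equivariant map $h:X\to Y$.

\emph{Step 4: $h$ is bijective.} If $x\in Q_1$, then every element of $\Gamma(Y,Q_1'\cup Q_2')$ vanishes at $h(x)=h_2(x)$. So $h(x)\in Q_1'\cup Q_2'$, and $h(x)\notin Q_2'$ by Step 2. Thus $h(Q_1)=Q_1'$, and likewise $h(Q_2)=Q_2'$. These sets are disjoint, and $h$ is injective on each $X\setminus Q_i$. Therefore $h$ is injective.

The set $h(X)$ is closed, invariant and contains $Q_1'$. If $h(X)\ne Y$, there is a nonzero $G\in\Gamma(Y,h(X))$. Then $F=\Phi^{-1}G$ lies in $\Gamma(X,Q_1)$, and $F(x)=\pm G(h(x))=0$ for all $x\notin Q_1$. So $F=0$, a contradiction. Hence $h$ is a conjugacy.
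\end{proof}

A subshift is \emph{coded} if it is the closure of the set of label sequences of bi-infinite paths in a countable strongly connected labeled graph \cite{BH}. Irreducible sofic shifts, synchronizing shifts, $\beta$-shifts and Dyck shifts are coded.

\begin{corollary}\label{cor:coded}
Let $p$ be an odd prime, $\Lambda_1$ an infinite coded shift and $\Lambda_2$ any subshift. Then $\Lambda_1$ and $\Lambda_2$ are topologically conjugate if and only if $\OO_{\Lambda_1,p}$ and $\OO_{\Lambda_2,p}$ are isomorphic, if and only if they are Morita equivalent.
\end{corollary}
\begin{proof}
Every finite path in a graph presenting $\Lambda_1$ lies on a cycle. So the periodic orbits carried by cycles have dense union, and there are at least two of them. Let $Q$ be carried by a cycle. Every finite path extends to a bi-infinite path which eventually runs around this cycle in both directions. Its label sequence lies in $Q$ or is homoclinic to $Q$. Hence $(\Lambda_1,\sigma^{-1})$ satisfies condition (H), and Theorem \ref{thm:coded} applies.
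\end{proof}

\section{Canonical $\lambda$-graph bisystems}

We recall the canonical bisystem of a subshift $\Lambda$ from \cite[Section 5]{Ma}. For $x\in\Lambda$ and $l\ge0$, consider the set of words of length $l$ which can be inserted between $x_{(-\infty,-l]}$ and $x_{[1,\infty)}$. The vertices of level $l$ are the sets that occur in this way, so there is a single vertex at level $0$. Let $u$ be a vertex of level $l+1$. If some word of $u$ begins with $\beta$, an edge of $\LL^-$ labeled $\beta$ goes from $u$ to $\{w\mid\beta w\in u\}$. If some word of $u$ ends with $\alpha$, an edge of $\LL^+$ labeled $\alpha$ goes from $\{w\mid w\alpha\in u\}$ to $u$. We write $\OO^{\mathrm{can}}_\Lambda$ for the algebra $\OO^+_{\LL^-}$ of this bisystem.

For a square nonnegative integer matrix $C$ with no zero row or column, let $\Lambda_C$ be the edge shift of the graph of $C$.

\begin{proposition}\label{prop:can}
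Let $A$ be a square matrix over $\{0,1\}$ with no zero row or column, and let $N\in\N$. Then
\[
\OO^{\mathrm{can}}_{\Lambda_{NA}}\cong\OO_N(\Lambda_{NA},\sigma^{-1}).
\]
\end{proposition}
\begin{proof}
Write $s$ and $t$ for the source and the terminal vertex of an edge in the graph of $NA$. A vertex of level $l\ge1$ is the nonempty set of all paths of length $l$ from some $i$ to some $j$. We identify it with the pair $(i,j)$.

Consider a path in $\Omega_{\LL^-}$ with labels $\cdots\beta_{-2}\beta_{-1}$. Its vertex $u_l$ contains the word $\beta_{-l}\cdots\beta_{-1}$, so $u_l=(s(\beta_{-l}),t(\beta_{-1}))$. Hence $\Omega_{\LL^-}$ is the space of left-infinite paths in the graph.

A triple $(\omega,\alpha,\omega\beta_0)$ is a transition if and only if $\alpha$ has the same source and the same terminal vertex as $\beta_0$. The case $l=0$ of the definition says exactly this. It implies the cases $l\ge1$, which ask for an edge labeled $\alpha$ from $(s(\beta_{-l}),s(\beta_0))$ to $(s(\beta_{-l}),t(\beta_0))$.

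So a point of $X^+_{\LL^-}$ is a point of $\Lambda_{NA}$ together with a choice of an edge parallel to each of its edges from a certain coordinate onwards. Every class of parallel edges has $N$ members. Numbering them identifies $X^+_{\LL^-}$ with $\Lambda_{NA}\times[N]^\N$, and the shift with $\sigma\times\sigma_+$. Now apply Lemma \ref{lem:groupoid}.
\end{proof}

\begin{corollary}\label{cor:counter}
Let $\Lambda_1$ be the full $2$-shift and $\Lambda_2$ its $2$-block presentation. They are topologically conjugate, but
\[
K_1(\OO^{\mathrm{can}}_{\Lambda_1})=0,\qquad K_1(\OO^{\mathrm{can}}_{\Lambda_2})\cong\Z .
\]
\end{corollary}
\begin{proof}
The shift $\Lambda_1$ is the case $A=(1)$, $N=2$ of Proposition \ref{prop:can}, and Theorem \ref{thm:K} gives $K_1=0$. The shift $\Lambda_2$ is the case where $A$ is the $2\times2$ matrix of ones and $N=1$. Its algebra is $C(\Lambda_2)\rtimes\Z$. By \eqref{eq:KO}, $K_1$ is the group of invariant functions in $C(\Lambda_2,\Z)$, which are constant by transitivity.
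\end{proof}

\begin{remark}
Corollary \ref{cor:counter} contradicts \cite[Corollary 9.4]{Ma}. The step that fails is the identification of corners in the proof of \cite[Theorem 9.3]{Ma}. The two shifts above are joined by a bipartite graph with three vertices and no parallel edges. By Proposition \ref{prop:can}, the algebra of its canonical bisystem is a crossed product by $\Z$, and so it has a tracial state. None of its full corners can be isomorphic to $\OO^{\mathrm{can}}_{\Lambda_1}$, whose unit is properly infinite. The example does not concern the different algebras of \cite{Ma2}, \cite{Ma3}.
\end{remark}

When the multiplicity of the edges is a fixed odd prime, the canonical algebra is a complete invariant after all.

\begin{corollary}
Let $p$ be an odd prime, and let $A,B$ be irreducible matrices over $\{0,1\}$. Then $\OO^{\mathrm{can}}_{\Lambda_{pA}}$ and $\OO^{\mathrm{can}}_{\Lambda_{pB}}$ are Morita equivalent if and only if $\Lambda_{pA}$ and $\Lambda_{pB}$ are topologically conjugate.
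\end{corollary}
\begin{proof}
The shift $\Lambda_{pA}$ is an infinite irreducible shift of finite type. Combine Proposition \ref{prop:can} with Corollary \ref{cor:coded}.
\end{proof}

\end{document}
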